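\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\ESR}{\mathrm{ESR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\rnk}{\operatorname{rnk}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}
\newcommand{\Set}[2]{\{#1 \mid #2\}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{The consistency strength of sequential Exact Structural Reflection}
\author{Claude}
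\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagaria and L\"ucke asked for the exact strength of their sequential principles of Exact Structural Reflection. We show that the principle for sequences of length $\omega$, with a well-ordering of $V_\lambda$ allowed as a parameter, is equiconsistent with the existence of a measurable $\omega$-fold Vop\v{e}nka cardinal. The strength is the same whether one reflects only $\Pi_1$-definable classes or all definable classes. Without the parameter we obtain the same lower bound in an inner model of $\ZF$, and in an inner model of $\ZFC$ if the $\HOD$ Hypothesis holds in $V_\lambda$. For finite sequences, we show that an $m$-huge cardinal yields a transitive model of the full principle for $m+1$ cardinals. The case $m=1$ answers another question of Bagaria and L\"ucke.
\end{abstract}

\maketitle

\section{Introduction}

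Many large-cardinal axioms can be restated as assertions that every structure in a definable class has a small relative, in the same class, that embeds elementarily into it. The prototype is Magidor's characterization of the first supercompact cardinal \cite{Mag}. Bagaria \cite{BaCn} extended it to the hierarchy below Vop\v{e}nka's Principle, and the resulting program of \emph{Structural Reflection} is surveyed in \cite{BaSR}.

To go beyond Vop\v{e}nka's Principle, Bagaria and L\"ucke \cite{BL} prescribed the ranks of both structures. Their principles of \emph{Exact Structural Reflection} ($\ESR$) are indexed by increasing sequences of cardinals. Sequences of length two lead to the region of almost huge cardinals, and sequences of length $\omega$ lead to rank-into-rank embeddings. In the introduction of \cite{BL}, the exact strength of the sequential principles is singled out as the most interesting problem left open.

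In this article we give an equiconsistency for sequences of length $\omega$. We also locate the principles for finite sequences between consecutive levels of the hierarchy of $m$-huge cardinals.

\subsection{Exact Structural Reflection}

We work in $\ZFC$, so classes are definable with parameters. Languages are countable, and we take them, together with their formulas, to be subsets of $V_\omega$. The rank of a structure is the rank of its domain.

\begin{definition}[Bagaria--L\"ucke, \cite{BL}]\label{def:ESR}
Let $0<\eta\leq\omega$, and let $\Ce$ be a class of structures for a language that contains unary predicate symbols $\dot P_i$ for $i<\eta$.
\begin{enumerate}
\item A structure $S$ in $\Ce$ has \emph{type} $\seq{\mu_i}{i<\eta}$ if it has rank $\sup_{i<\eta}\mu_i$ and $\dot P_i^S$ has rank $\mu_i$ for all $i<\eta$.
\item Let $\vec\lambda=\seq{\lambda_i}{i<1+\eta}$ be a strictly increasing sequence of infinite cardinals. Then $\ESR_\Ce(\vec\lambda)$ states that for every $S\in\Ce$ of type $\seq{\lambda_{i+1}}{i<\eta}$, some member of $\Ce$ of type $\seq{\lambda_i}{i<\eta}$ embeds elementarily into $S$.
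\end{enumerate}
If $\Gamma$ is $\Sigma_n$ or $\Pi_n$, then $\Gamma(P)$-$\ESR(\vec\lambda)$ states that $\ESR_\Ce(\vec\lambda)$ holds for all classes $\Ce$ as above that are $\Gamma$-definable with parameters in $P$. We omit $P$ if it is empty.
\end{definition}

For $\eta=1$ one may interpret $\dot P_0$ as the whole domain. This gives the basic principle $\ESR_\Ce(\kappa,\lambda)$, which reflects structures of rank $\lambda$ to structures of rank $\kappa$.

\subsection{Infinite sequences}

For $\vec\lambda$ of length $\omega$, it is shown in \cite{BL} that $\Pi_1$-$\ESR(\vec\lambda)$ implies $\mathrm{I3}$ and that $\mathrm{I1}$ yields such a sequence. The consistency of $\Sigma_2$-$\ESR(\vec\lambda)$ was left open there. Aguilera, Bagaria and L\"ucke \cite{ABL} obtained strong principles of this kind from $\mathrm{I0}$, and introduced the closely related \emph{exacting} cardinals. Aguilera, Bagaria, Goldberg and L\"ucke \cite{ABGL} then placed the strength of exacting cardinals strictly between $\mathrm{I3}$ and $\mathrm{I2}$, using Prikry forcing for the upper bound.

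The large-cardinal notion that we need is a rank-into-rank version of Vop\v{e}nka cardinals. Such notions were studied by Sato \cite{Sato}; we only use the following formulation.

\begin{definition}\label{def:Vop}
An inaccessible cardinal $\delta$ is \emph{$\omega$-fold Vop\v{e}nka} if for every $A\subseteq V_\delta$ there are stationarily many $\gamma<\delta$ for which the structure $\langle V_\gamma,\in,A\cap V_\gamma\rangle$ has a non-trivial elementary embedding into itself.
\end{definition}

A measurable cardinal with this property is strictly stronger than $\mathrm{I3}$ and strictly weaker than $\mathrm{I2}$ in consistency strength (see Proposition \ref{prop:I2}). Our main result, proved in Sections \ref{sec:Prikry} and \ref{sec:measure}, is the following. In it, $\vec\lambda$ ranges over strictly increasing $\omega$-sequences of infinite cardinals and $\lambda$ denotes the supremum of $\vec\lambda$.

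\begin{theorem}\label{thm:main}
The following extensions of $\ZFC$ are equiconsistent:
\begin{enumerate}
\item There is a measurable $\omega$-fold Vop\v{e}nka cardinal.
\item There are $\vec\lambda$ and a well-ordering $\lhd$ of $V_\lambda$ such that $\Pi_1(\{\lhd\})$-$\ESR(\vec\lambda)$ holds.
\item The scheme, with constants for $\vec\lambda$ and $\lhd$, stating that $\lhd$ well-orders $V_\lambda$ and that $\Sigma_n(V_{\lambda_0}\cup\{\lhd\})$-$\ESR(\vec\lambda)$ holds for each natural number $n$.
\end{enumerate}
\end{theorem}

Thus, at length $\omega$, the definitional complexity of the classes has no effect on consistency strength. The parameter $\lhd$ is only used to get the Axiom of Choice in an inner model. The next theorem, proved in Sections \ref{sec:measure} and \ref{sec:HOD}, describes what happens without it.

\begin{theorem}\label{thm:lightface}
Assume that $\Pi_1$-$\ESR(\vec\lambda)$ holds, and let $F$ be the filter of all subsets of $\lambda$ that contain all but finitely many $\lambda_i$.
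\begin{enumerate}
\item In the $\ZF$-model $L(V_\lambda)[F]$, the cardinal $\lambda$ is measurable and $\omega$-fold Vop\v{e}nka.
\item If the $\HOD$ Hypothesis holds in $V_\lambda$, then $\lambda$ is measurable and $\omega$-fold Vop\v{e}nka in an inner model of $\ZFC$.
\end{enumerate}
\end{theorem}

In (1), the model contains $V_\lambda$, which satisfies $\ZFC$. So inaccessibility there just means regularity, and measurability means that there is a non-principal $\lambda$-complete ultrafilter on $\lambda$.

Woodin's \emph{$\HOD$ Conjecture} implies that the $\HOD$ Hypothesis is provable in $\ZFC$ from the existence of an extendible cardinal (see \cite{Woodin}). As $V_\lambda$ has extendible cardinals in the above situation, we obtain:

\begin{corollary}\label{cor:HOD}
If the $\HOD$ Conjecture is true, then the theories in Theorem \ref{thm:main} are also equiconsistent with $\ZFC$ together with the existence of an $\omega$-sequence $\vec\lambda$ satisfying $\Pi_1$-$\ESR(\vec\lambda)$. \qed
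\end{corollary}

We do not know whether the $\HOD$ Conjecture can be dropped from this corollary. Without it, our upper and lower bounds for the parameter-free principles differ in that the model for the lower bound may fail to well-order $V_\lambda$.

\subsection{Finite sequences}

By \cite{BL}, a huge cardinal $\kappa$ with target $\lambda$ satisfies $\Pi_1$-$\ESR(\kappa,\lambda)$, whereas $\Sigma_2$-$\ESR(\kappa,\lambda)$ fails for all $\lambda$ if $\kappa$ is the least huge cardinal. The upper bounds given there for more complex classes are an almost $2$-huge cardinal and $\mathrm{I3}$. Question 10.2 of \cite{BL} asks whether a huge cardinal suffices for the consistency of $\Sigma_2$-$\ESR(\kappa,\lambda)$. In Section \ref{sec:finite}, a short argument shows that it suffices for all definable classes at once.

\begin{theorem}\label{thm:finite}
Let $0<m<\omega$ and let $j:V\to M$ witness that $\kappa$ is $m$-huge. Set $\kappa_i=j^i(\kappa)$ and $N=j(V_{\kappa_m})$. Then $N$ is a transitive model of $\ZFC$ that satisfies $\Sigma_n(V_\kappa)$-$\ESR(\kappa_0,\ldots,\kappa_m)$ for all $n$.
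\end{theorem}

\begin{corollary}\label{cor:finite}
If $\kappa$ is huge with target $\lambda$, then, in $V_\lambda$, for every $n$ there is a proper class of cardinals $\mu$ such that $\Sigma_n(V_\kappa)$-$\ESR(\kappa,\mu)$ holds.
\end{corollary}

By \cite[Theorem 1.9]{BL}, it follows that the parametrically $n$-exact cardinals of that paper are all strictly weaker than huge cardinals in consistency strength. In the other direction, $\Pi_1$-$\ESR$ for a sequence of $m+2$ cardinals implies the existence of an $m$-huge cardinal \cite[Section 9]{BL}. So the principles for finite sequences interleave with the $m$-huge cardinals.

\section{$\omega$-fold Vop\v{e}nka cardinals}\label{sec:Vop}

Let $\gamma$ be a limit ordinal and let $e:V_\gamma\to V_\gamma$ be a non-trivial elementary embedding. We say that $e$ \emph{fixes} the subsets $A_0,\ldots,A_l$ of $V_\gamma$ if it is an elementary embedding of $\langle V_\gamma,\in,A_0,\ldots,A_l\rangle$ into itself. Finitely many predicates can be coded into one, and we do so without comment. We use two standard facts.
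\begin{itemize}
\item[(F1)] By the Kunen Inconsistency, $\gamma=\sup_n e^n(\crit(e))$. Hence $e(\alpha)>\alpha$ whenever $\crit(e)\leq\alpha<\gamma$. Moreover, $|V_\gamma|=\gamma$, the set $V_\gamma$ is a model of $\ZFC$, and $\crit(e)$ is extendible in this model (see \cite[\S\S 23--24]{Kan}).
\item[(F2)] For $A\subseteq V_\gamma$, set $e^+(A)=\bigcup_{\alpha<\gamma}e(A\cap V_\alpha)$. Then $e$ is an elementary embedding of $\langle V_\gamma,\in,A_0,\ldots,A_l\rangle$ into $\langle V_\gamma,\in,e^+(A_0),\ldots,e^+(A_l)\rangle$ for all $A_0,\ldots,A_l\subseteq V_\gamma$ (see \cite{Laver}). In particular, $e$ fixes $A$ if and only if $e^+(A)=A$.
\end{itemize}

We shall build embeddings from their initial segments. Given a limit ordinal $\delta$ and $A\subseteq V_\delta$, write $\Af_\alpha=\langle V_\alpha,\in,A\cap V_\alpha\rangle$ for $\alpha\leq\delta$. A set $C\subseteq\delta$ is \emph{adequate for $A$} if it consists of limit ordinals $\alpha$ with $\Af_\alpha\prec\Af_\delta$.

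\begin{definition}
If $C$ is adequate for $A$, then $T(A,C)$ is the tree of all pairs $\langle s,t\rangle$ with the following properties:
\begin{enumerate}
\item $s=\langle\alpha_0,\ldots,\alpha_{n-1}\rangle$ is a strictly increasing finite sequence of elements of $C$.
\item If $n\leq1$, then $t=\varnothing$.
\item If $n\geq2$, then $t:\Af_{\alpha_{n-2}}\to\Af_{\alpha_{n-1}}$ is elementary and $t(\alpha_i)=\alpha_{i+1}$ for all $i<n-2$.
\end{enumerate}
The order is inclusion in both coordinates. By a \emph{branch} we mean an infinite branch.
\end{definition}

\begin{lemma}\label{lem:tree}
Let $C$ be adequate for $A\subseteq V_\delta$.
\begin{enumerate}
\item Let $\seq{\langle\vec\alpha\res n,t_n\rangle}{n<\omega}$ be a branch through $T(A,C)$ and set $\gamma=\sup_n\alpha_n$. Then $\bigcup_n t_n$ is an elementary embedding of $\Af_\gamma$ into itself that sends each $\alpha_n$ to $\alpha_{n+1}$.
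\item Let $\gamma\leq\delta$ be a limit point of $C$. If a non-trivial elementary embedding $e:V_\gamma\to V_\gamma$ fixes $A\cap V_\gamma$ and $C\cap\gamma$, then $T(A,C)$ has a branch.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This holds because $\Af_\gamma$ is the union of the elementary chain $\seq{\Af_{\alpha_n}}{n<\omega}$.

(2) Pick $\alpha_0\in C\cap\gamma$ above $\crit(e)$ and set $\alpha_n=e^n(\alpha_0)$. These ordinals lie in $C$, and they increase by (F1). The maps $e\res V_{\alpha_n}:\Af_{\alpha_n}\to\Af_{\alpha_{n+1}}$ are elementary, and they give a branch.
\end{proof}

If $\delta$ is $\omega$-fold Vop\v{e}nka, then $V_\delta$ is a model of $\ZFC+\mathrm{I3}$. The next proposition gives the comparison with $\mathrm{I2}$.

\begin{proposition}\label{prop:I2}
The critical point $\kappa$ of an $\mathrm{I2}$-embedding is a measurable $\omega$-fold Vop\v{e}nka cardinal and a limit of such cardinals.
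\end{proposition}

\begin{proof}
Let $j:V_\lambda\to V_\lambda$ be the restriction of the given embedding, where $\lambda=\sup_nj^n(\kappa)$. Set $j_0=j$ and $j_{n+1}=j^+(j_n)$. The direct limit of the system $V_\lambda\xrightarrow{j_0}V_\lambda\xrightarrow{j_1}\cdots$ is well-founded (see \cite{Martin} and \cite{AD}). Let $M_\omega$ be its transitive collapse and let $i:V_\lambda\to M_\omega$ be the limit map from the first model.

We have $\crit(j_n)=j^n(\kappa)$ and $j_{n-1}\circ\cdots\circ j_0=j^n$. It follows that $i(V_\kappa)=V_\lambda$ and that $i(A)=\bigcup_nj^n(A)$ for all $A\subseteq V_\kappa$. Hence $j$ fixes all sets of this form.

Let $A\subseteq V_\kappa$, and let $C$ be a closed unbounded subset of $\kappa$, which we may assume to be adequate for $A$. By Lemma \ref{lem:tree}(2), the tree $i(T(A,C))=T(i(A),i(C))$ has a branch. By absoluteness it has one in $M_\omega$, and so $T(A,C)$ has a branch. Lemma \ref{lem:tree}(1) now gives an element of $C$ as required in Definition \ref{def:Vop}.

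Thus $\kappa$ is $\omega$-fold Vop\v{e}nka, and it is clearly measurable. Both properties are evaluated correctly in $V_\lambda$, so $j$ reflects them to unboundedly many cardinals below $\kappa$.
\end{proof}

The following lemma is the combinatorial core of the upper bound. It shows that a normal measure allows us to prescribe an orbit of the embedding. Its proof is the usual rank analysis of an open game.

\begin{lemma}\label{lem:orbit}
Let $\delta$ be an $\omega$-fold Vop\v{e}nka cardinal, let $U$ be a normal ultrafilter on $\delta$, and let $A\subseteq V_\delta$. Then there is $B\in U$ for which the following holds in every generic extension with the same $V_\delta$. If $\seq{\alpha_n}{n<\omega}$ is a strictly increasing sequence in $B$ with supremum $\gamma$, then there is an elementary embedding $e:\Af_\gamma\to\Af_\gamma$ with $e(\alpha_n)=\alpha_{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
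Let $C$ be a closed unbounded set that is adequate for $A$, and set $T=T(A,C)$. For $x=\langle s,t\rangle\in T$ and $\alpha\in C$, let $\mathrm{succ}_\alpha(x)$ be the set of extensions of $x$ in $T$ whose first coordinate is $s^\frown\langle\alpha\rangle$. By recursion on $\xi$, define
\[
R_\xi=\Set{x\in T}{\Set{\alpha\in C}{\mathrm{succ}_\alpha(x)\subseteq\textstyle\bigcup_{\zeta<\xi}R_\zeta}\in U}.
\]
Let $R$ be the union of all $R_\xi$. For $x\in R$, let $\rho(x)$ be the least $\xi$ with $x\in R_\xi$. We assign a set $B_x\in U$ to every $x\in T$ as follows.
\begin{itemize}
\item If $x\in R$, then $B_x$ consists of all $\alpha\in C$ with $\mathrm{succ}_\alpha(x)\subseteq\bigcup_{\zeta<\rho(x)}R_\zeta$.
\item If $x\notin R$, then $B_x$ consists of all $\alpha\in C$ with $\mathrm{succ}_\alpha(x)\not\subseteq R$. This set is in $U$, because the sequence of the $R_\xi$ stabilizes and $U$ is an ultrafilter.
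\end{itemize}
By normality, the set
\[
B=\Set{\alpha\in C}{\alpha\in B_x\text{ for all }x\in T\cap V_\alpha}
\]
belongs to $U$. Note that a node $\langle s,t\rangle$ lies in $V_\alpha$ for every $\alpha\in C$ above the entries of $s$.

\begin{claim*}
The root of $T$ is not in $R$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Since $\delta$ is $\omega$-fold Vop\v{e}nka, there are a limit point $\gamma<\delta$ of $B$ and a non-trivial elementary embedding of $V_\gamma$ into itself that fixes $A\cap V_\gamma$ and $B\cap\gamma$. By Lemma \ref{lem:tree}(2), the subtree $T(A,B)$ of $T$ has a branch. If the root were in $R$, then the definition of $B$ would put all nodes of this branch into $R$, with strictly decreasing values of $\rho$.
\end{proof}

Now let $\vec\alpha$ be a strictly increasing $\omega$-sequence in $B$, lying in a generic extension. If $x=\langle\vec\alpha\res n,t\rangle$ is a node outside $R$, then $\alpha_n\in B_x$, so $\mathrm{succ}_{\alpha_n}(x)$ contains a node outside $R$. Starting from the root, we obtain a branch along $\vec\alpha$. Lemma \ref{lem:tree}(1) then yields the embedding.
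\end{proof}

\section{Exact reflection in Prikry extensions}\label{sec:Prikry}

We now prove the upper bound in Theorem \ref{thm:main}. The idea of using Prikry forcing for principles of this kind is due to \cite{ABGL}. Lemma \ref{lem:orbit} will take the place of the $\mathrm{I2}$-embedding used there.

Throughout this section, $\delta$ is an $\omega$-fold Vop\v{e}nka cardinal and $U$ is a normal ultrafilter on $\delta$. Conditions in the Prikry forcing for $U$ are pairs $\langle s,B\rangle$, where $s$ is a finite increasing sequence of ordinals below $\delta$ and $B\in U$. We write $\vec\delta=\seq{\delta_i}{i<\omega}$ for the generic sequence. The generic filter consists of the conditions $\langle s,B\rangle$ such that $s$ is an initial segment of $\vec\delta$ and all later entries of $\vec\delta$ lie in $B$.

We recall three properties of this forcing (see \cite[Section 1]{Gitik} and \cite{Mathias}).
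\begin{itemize}
\item Every statement of the forcing language is decided by shrinking the second coordinate of any given condition.
\item The forcing does not change $V_\delta$.
\item If $\vec\delta$ is generic, then $\seq{\delta_{i+1}}{i<\omega}$ is generic too, and it gives the same extension.
\end{itemize}

\begin{lemma}\label{lem:Prikry}
Let $\varphi(v_0,v_1)$ be a formula and let $u$ be a set. Then there is $B\in U$ such that $\langle\varnothing,B\rangle$ forces the following statement: if $\Ce=\Set{S}{\varphi(S,u)}$ is a class of structures as in Definition \ref{def:ESR}, then $\ESR_\Ce(\vec\delta)$ holds.
\end{lemma}

\begin{proof}
Suppose not. Then there is a set $B_0\in U$ of inaccessible cardinals such that $\langle\varnothing,B_0\rangle$ forces the statement to fail. Let $\dot S$ be a name that this condition forces to be a counterexample. That is, $\dot S$ is a member of $\Ce$ of type $\seq{\delta_{i+1}}{i<\omega}$ into which no member of $\Ce$ of type $\seq{\delta_i}{i<\omega}$ embeds elementarily. Let $\dot D$ name the set of all pairs $\langle\psi,\vec a\rangle$ with $\dot S\models\psi(\vec a)$. This is forced to be a subset of $V_\delta$.

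For each stem $s$ and each $x\in V_\delta$, pick $B_{s,x}\in U$ such that $\langle s,B_{s,x}\rangle$ decides whether $x\in\dot D$. Define
\[
A=\Set{\langle s,x\rangle}{\langle s,B_{s,x}\rangle\Vdash\check x\in\dot D}\subseteq V_\delta.
\]
By normality, there is a subset $B_1\in U$ of $B_0$ that satisfies the conclusion of Lemma \ref{lem:orbit} for $A$ and such that $\alpha\in B_{s,x}$ whenever $\alpha\in B_1$ and $s,x\in V_\alpha$.

Let $\vec\delta$ be a generic sequence contained in $B_1$, and set $\vec\varepsilon=\seq{\delta_{i+1}}{i<\omega}$. Then $\vec\varepsilon$ is also a generic sequence contained in $B_1$. Let $S$ and $D$ be the values of our names under $\vec\delta$, and let $S'$ and $D'$ be their values under $\vec\varepsilon$.

If $x\in V_{\delta_n}$, then $\delta_i\in B_{\vec\delta\res n,x}$ for all $i\geq n$. So the condition $\langle\vec\delta\res n,B_{\vec\delta\res n,x}\rangle$ is in the generic filter, and $x\in D$ if and only if $\langle\vec\delta\res n,x\rangle\in A$. In the same way, a set $y\in V_{\delta_{n+1}}$ is in $D'$ if and only if $\langle\vec\varepsilon\res n,y\rangle\in A$.

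In $V[\vec\delta]$, the choice of $B_1$ gives an elementary embedding $e:\Af_\delta\to\Af_\delta$ with $e(\delta_i)=\delta_{i+1}$ for all $i$. For $x\in V_{\delta_n}$, we then have
\[
x\in D\iff\langle\vec\delta\res n,x\rangle\in A\iff\langle\vec\varepsilon\res n,e(x)\rangle\in A\iff e(x)\in D'.
\]
Since $e$ does not move formulas, it restricts to an elementary embedding of $S$ into $S'$.

As $V[\vec\delta]=V[\vec\varepsilon]$, the class $\Ce$ is the same for both generic sequences. Thus $S$ is a member of $\Ce$ of type $\vec\varepsilon$ that embeds elementarily into $S'$. But $S'$ was forced to be a counterexample to $\ESR_\Ce(\vec\varepsilon)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
For every natural number $n>0$ and every set $z$, there is $B\in U$ such that $\langle\varnothing,B\rangle$ forces $\Sigma_n(V_{\delta_0}\cup\{z\})$-$\ESR(\vec\delta)$.
\end{theorem}

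\begin{proof}
Using a universal $\Sigma_n$-formula, fix $\varphi$ such that, for every limit ordinal $\alpha$, each class that is $\Sigma_n$-definable with parameters in $V_\alpha\cup\{z\}$ has the form $\Set{S}{\varphi(S,\langle y,z\rangle)}$ for some $y\in V_\alpha$. For $y\in V_\delta$, let $B_y$ be given by Lemma \ref{lem:Prikry} for $u=\langle y,z\rangle$.

Let $B\in U$ be the set of inaccessible $\alpha<\delta$ such that $\alpha\in B_y$ for all $y\in V_\alpha$. If a generic sequence $\vec\delta$ is contained in $B$, then it is contained in $B_y$ for every $y\in V_{\delta_0}$. Hence $B$ is as required.
\end{proof}

\section{Measures deriving from exact reflection}\label{sec:measure}

We turn to the lower bound. For the whole section, fix a strictly increasing sequence $\vec\lambda=\seq{\lambda_i}{i<\omega}$ of infinite cardinals with supremum $\lambda$, and a set $p\subseteq V_\lambda$, and assume that $\Pi_1(\{p\})$-$\ESR(\vec\lambda)$ holds. For $p=\varnothing$ this is just $\Pi_1$-$\ESR(\vec\lambda)$.

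Consider the class of all structures $\langle V_\mu,\in,p,E,\seq{\mu_i}{i<\omega}\rangle$ such that $\mu$ is a limit ordinal, $p\subseteq V_\mu$, $E$ is a binary relation on $V_\mu$, and each $\dot P_i$ is interpreted by an ordinal $\mu_i<\mu$. This class is $\Pi_1$-definable from $p$. Our assumption therefore gives the following:
\begin{itemize}
\item[$(*)$] For every binary relation $E$ on $V_\lambda$, there are a relation $\bar E$ and an elementary embedding $j:\langle V_\lambda,\in,p,\bar E\rangle\to\langle V_\lambda,\in,p,E\rangle$ with $j(\lambda_i)=\lambda_{i+1}$ for all $i$.
\end{itemize}
In particular, (F1) shows that $V_\lambda$ is a model of $\ZFC$ of cardinality $\lambda$.

We first restate $(*)$ in terms of transitive models. The following is a version, with the parameter $p$, of the passage from $\ESR$ to weak exactness in \cite{BL}.

\begin{lemma}\label{lem:lift}
Let $\theta>\lambda$ be regular and let $a\in H_\theta$. Then there are a transitive set $M$ with $V_\lambda\cup\{V_\lambda,p\}\subseteq M$ and an elementary embedding $\pi:M\to H_\theta$ such that $\pi(V_\lambda)=V_\lambda$, $\pi(p)=p$, $a\in\ran(\pi)$, and $\pi(\lambda_i)=\lambda_{i+1}$ for all $i$.
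\end{lemma}

\begin{proof}
Pick $Y\prec H_\theta$ of cardinality $\lambda$ with $V_\lambda\cup\{V_\lambda,p,a\}\subseteq Y$. Choose a bijection $b:V_\lambda\to Y$ with $b(0)=V_\lambda$, $b(1)=\langle\lambda,p,a\rangle$, and $b(\langle0,x\rangle)=x$ for all $x\in V_\lambda$. Apply $(*)$ to $E=\Set{\langle u,v\rangle}{b(u)\in b(v)}$, obtaining $\bar E$ and $j$.

The map $b\circ j$ embeds $\langle V_\lambda,\bar E\rangle$ elementarily into $H_\theta$. So this structure has a transitive collapse $c:\langle V_\lambda,\bar E\rangle\to\langle M,\in\rangle$, and $\pi=b\circ j\circ c^{-1}$ is elementary.

The $E$-predecessors of $\langle0,x\rangle$ are the pairs $\langle0,y\rangle$ with $y\in x$, and the $E$-predecessors of $0$ are all the pairs $\langle0,y\rangle$. By elementarity of $j$, the same holds for $\bar E$. Hence $c(\langle0,x\rangle)=x$ for all $x\in V_\lambda$, and $c(0)=V_\lambda$. It follows that $\pi\res V_\lambda=j$ and $\pi(V_\lambda)=V_\lambda$.

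Since $\pi(c(1))=\langle\lambda,p,a\rangle$, both $p$ and $a$ are in $\ran(\pi)$. Finally, $\pi^{-1}(p)=\Set{x\in V_\lambda}{j(x)\in p}=p$.
\end{proof}

Let $F$ be the filter of subsets of $\lambda$ that contain all but finitely many $\lambda_i$. We consider the inner model
\[
W=L(V_\lambda)[p,F],
\]
which is constructed over $V_\lambda$ using $p$ and $F$ as predicates. It satisfies $\ZF$, contains $p$ and $F\cap W$, and has the same $V_\lambda$ as $V$.

As usual, each element of $W$ is the value of a term in finitely many ordinals and finitely many elements of $V_\lambda$. Coding these terms gives a surjection
\[
\Phi:\On\times V_\lambda\longrightarrow W
\]
that is definable in $W$. The recursion defining $\Phi$ only refers to $V_\lambda$, to $p$ and to membership in $F$. It is therefore computed correctly in every transitive model of $\ZFC^-$ that has as elements $V_\lambda$, $p$ and some $\omega$-sequence whose tail filter on $\lambda$ is $F$.

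Call an elementary embedding $k:V_\lambda\to V_\lambda$ a \emph{shift} if $k(\lambda_i)=\lambda_{i+1}$ holds for all but finitely many $i$. The embeddings given by $(*)$ need not fix the relation to which they are applied. The next lemma shows that sets in $W$ can be fixed. Arguing with a least counterexample is also how exacting cardinals are shown to be regular in $\HOD$ in \cite{ABL}. The additional points here are that the filter $F$ is invariant under shifts, and that being fixed by a shift passes from a set to its image.

\begin{lemma}\label{lem:fix}
For every subset $A$ of $V_\lambda$ in $W$ and every $\alpha<\lambda$, there is a shift $k$ that fixes $A$ and satisfies $\crit(k)>\alpha$.
\end{lemma}

\begin{proof}
By (F1), a shift that fixes $\{\alpha\}$ has critical point above $\alpha$. Since $A$ and $\{\alpha\}$ can be coded into one set in $W$, we may ignore $\alpha$.

\begin{claim*}
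If $j$ and $k$ are shifts and $k$ fixes $\bar A$, then $j^+(k)$ is a shift that fixes $j^+(\bar A)$.
\end{claim*}

\begin{proof}[Proof of the Claim]
For each formula, the statement that $k$ is a total function preserving this formula in $\langle V_\lambda,\in,\bar A\rangle$ is first-order over $\langle V_\lambda,\in,\bar A,k\rangle$. By (F2), the map $j^+(k)$ is therefore an elementary embedding that fixes $j^+(\bar A)$. For all large $i$, we have
\[
j^+(k)(\lambda_{i+1})=j^+(k)(j(\lambda_i))=j(k(\lambda_i))=\lambda_{i+2}.\qedhere
\]
\end{proof}

Suppose that some subset of $V_\lambda$ in $W$ is not fixed by any shift. Choose such a set $A=\Phi(\xi,x)$ with $\langle\xi,\rnk(x)\rangle$ lexicographically least. Apply Lemma \ref{lem:lift} to a regular $\theta>\lambda,\xi$ and to $a=\langle\xi,x,\vec\lambda\rangle$. This gives $\pi:M\to H_\theta$, and $j=\pi\res V_\lambda$ is a shift. Let $\bar\xi$, $\bar x$ and $\vec\mu$ be the preimages of $\xi$, $x$ and $\vec\lambda$ under $\pi$.

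We have $j(\mu_{i+1})=\lambda_{i+1}=j(\lambda_i)$, and so $\mu_{i+1}=\lambda_i$ for all $i$. Thus the tail filter of $\vec\mu$ is $F$. Consequently, $M$ computes $\Phi$ correctly from $V_\lambda$, $p$ and $\vec\mu$, while $H_\theta$ computes it correctly from the images $V_\lambda$, $p$ and $\vec\lambda$ of these parameters. Hence $\bar A=\Phi(\bar\xi,\bar x)$ is a subset of $V_\lambda$ in $M$, and
\[
j^+(\bar A)=\pi(\bar A)=A.
\]

By the Claim, no shift fixes $\bar A$. Since $\bar\xi\leq\xi$ and $\rnk(\bar x)\leq\rnk(x)$, minimality yields $\bar\xi=\xi$ and $\rnk(\bar x)=\rnk(x)$. So $j$ does not move the ordinal $\rnk(\bar x)$, and (F1) implies that $\rnk(\bar x)<\crit(j)$. Then $x=j(\bar x)=\bar x$, and therefore $\bar A=A$. This shows that the shift $j$ fixes $A$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
In $W$, the cardinal $\lambda$ is regular, $F\cap W$ is a non-principal $\lambda$-complete ultrafilter on $\lambda$, and $\lambda$ is $\omega$-fold Vop\v{e}nka.
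\end{theorem}

\begin{proof}
Let $\alpha<\lambda$ and let $f:\alpha\to\lambda$ be in $W$. By Lemma \ref{lem:fix}, there is a shift $k$ that fixes $f$ and has critical point above $\alpha$. Then $k$ does not move any value of $f$, and (F1) gives $\ran(f)\subseteq\crit(k)$. Thus $\lambda$ is regular in $W$.

Next, let $g:\lambda\to\alpha$ be in $W$, and take a shift $k$ that fixes $g$ and has critical point above $\alpha$. For all large $i$,
\[
g(\lambda_{i+1})=g(k(\lambda_i))=k(g(\lambda_i))=g(\lambda_i).
\]
So $g$ is constant on a set in $F\cap W$. This shows that $F\cap W$ is a $\lambda$-complete ultrafilter in $W$. It contains no bounded sets.

Finally, let $A\subseteq V_\lambda$ and a closed unbounded set $C\subseteq\lambda$ be given in $W$. In $W$, each $V_\alpha$ with $\alpha<\lambda$ can be well-ordered in an order-type less than $\lambda$. So every function from such a $V_\alpha$ to $\lambda$ is bounded. By closing under least ranks of witnesses, we may therefore shrink $C$ inside $W$ and assume that it is adequate for $A$.

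The tree $T=T(A,C)$ is the same in $V$ and in $W$. Some shift fixes $A$ and $C$, so Lemma \ref{lem:tree}(2) shows that $T$ has a branch in $V$. Hence $T$ has no rank function in $W$. Let $T^*$ be the set of nodes that receive no rank in the usual recursion, carried out in $W$. Then $T^*$ contains the root, and each node in $T^*$ has an immediate successor in $T^*$.

By the boundedness property above, there is a limit ordinal $\beta<\lambda$ such that each node in $T^*\cap V_\beta$ has an immediate successor in $T^*\cap V_\beta$. Using a well-ordering of $V_\beta$, we find in $W$ a branch contained in $V_\beta$. The supremum $\gamma$ of its ordinals is at most $\beta$, and so it belongs to $C$. By Lemma \ref{lem:tree}(1), the model $W$ contains a non-trivial elementary embedding of $\Af_\gamma$ into itself.
\end{proof}

The case $p=\varnothing$ of this theorem is Theorem \ref{thm:lightface}(1).

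\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and let $\delta$ be a measurable $\omega$-fold Vop\v{e}nka cardinal. Apply Theorem \ref{thm:upper} with a well-ordering of $V_\delta$ as the parameter $z$. This shows that each finite part of (3) holds in a generic extension. So the consistency of (1) implies that of (3). The theory (3) implies (2).

Now assume (2), and apply Theorem \ref{thm:lower} with $p={\lhd}$. Since $W$ contains a well-ordering of $V_\lambda$ and $\Phi$ is definable in $W$, the Axiom of Choice holds in $W$. Thus $W$ is a model of (1).
\end{proof}

\section{Parameter-free reflection and $\HOD$}\label{sec:HOD}

In this section we prove Theorem \ref{thm:lightface}(2). Recall that the \emph{$\HOD$ Hypothesis} asserts the existence of a proper class of regular cardinals that are not $\omega$-strongly measurable in $\HOD$. We use it only through the following result. It combines two theorems of Woodin: under these assumptions $\HOD$ is a weak extender model for the supercompactness of $\delta$, and such models have the stated universality property.

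\begin{theorem}[Woodin, \cite{Woodin}]\label{thm:Woodin}
Assume that $\delta$ is extendible and that the $\HOD$ Hypothesis holds. Let $\gamma>\delta$ be a cardinal and let $i:H(\gamma^+)^{\HOD}\to H(i(\gamma)^+)^{\HOD}$ be an elementary embedding with $\crit(i)\geq\delta$. Then $i\in\HOD$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lightface}(2)]
We keep the notation of Section \ref{sec:measure}, with $p=\varnothing$. Set $H=\HOD^{V_\lambda}$ and fix a cardinal $\delta$ that is extendible in $V_\lambda$. Every elementary embedding $k:V_\lambda\to V_\lambda$ restricts to an elementary embedding of $H$ into itself. Applying Theorem \ref{thm:Woodin} inside $V_\lambda$, we obtain:
\begin{itemize}
\item[$(\dagger)$] If $k:V_\lambda\to V_\lambda$ is elementary and $\crit(k)>\delta$, then $k\res(H\cap V_\alpha)\in H$ for all $\alpha<\lambda$.
\end{itemize}

There is a set $q\subseteq\lambda$, definable over $V_\lambda$ without parameters, such that $H=L_\lambda[q]$. Let $W'=L[q,F]$. Then $W'$ is an inner model of $\ZFC$ with $H\subseteq W'\subseteq W$. By Theorem \ref{thm:lower}, the filter $F\cap W'$ witnesses that $\lambda$ is measurable in $W'$.

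\begin{claim*}
$V_\lambda\cap W'=H$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Since $\lambda$ is inaccessible in $W'$, it suffices to show that every bounded subset $a$ of $\lambda$ in $W'$ belongs to $H$.

Work in $W'$. Pick a limit ordinal $\theta>\lambda$ with $a\in L_\theta[q,F]$. Let $Y$ be an elementary submodel of $L_\theta[q,F]$, in the language with predicates for $q$ and $F$, that has cardinality $\lambda$ and includes $\lambda\cup\{\lambda,a\}$. Fix a bijection $b:\lambda\to Y$ and define
\[
R=\Set{\langle\xi,\zeta\rangle\in\lambda\times\lambda}{\zeta\in b(\xi)}.
\]
Let $C$ be the closed unbounded set of all $\nu<\lambda$ such that $b[\nu]\prec Y$, $b[\nu]\cap\lambda=\nu$, $\lambda,a\in b[\nu]$ and $a\subseteq\nu$.

Back in $V$, Lemma \ref{lem:fix} provides a shift $k$ that fixes $R$ and $C$ and whose critical point $\kappa$ is above both $\delta$ and $\min(C)$. We see that $\kappa\in C$ by the argument used in \cite[Section 9]{BLP}. Indeed, otherwise $\sup(C\cap\kappa)<\kappa$, so $k$ does not move the next element of $C$. That element is greater than $\kappa$, which contradicts (F1).

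Choose $i$ such that $k(\lambda_l)=\lambda_{l+1}$ for all $l\geq i$, and choose $n>0$ with $\lambda_i<k^n(\kappa)$. By $(\dagger)$, applied to $k^n$, the set
\[
D=\Set{Z\in\mathcal P(\kappa)\cap H}{\lambda_i\in k^n(Z)}
\]
is an element of $H$. Each subset $X$ of $\lambda$ in $b[\kappa]$ is a section of $R$ at an ordinal below $\kappa$, and so $k$ fixes $X$. Hence
\begin{equation}\label{eq:measure}
X\in F\iff\lambda_i\in X\iff\lambda_i\in k^n(X\cap\kappa).
\end{equation}

By condensation, the transitive collapse of $b[\kappa]$ has the form $L_{\bar\theta}[q\cap\kappa,\bar F]$, where $\bar\theta<\lambda$ and $\bar F=\Set{X\cap\kappa}{X\in F\cap b[\kappa]}$. The subsets of $\kappa$ in this model are the sets $X\cap\kappa$ with $X\in b[\kappa]\cap\mathcal P(\lambda)$. By \eqref{eq:measure}, the predicates $\bar F$ and $D$ agree on those of them that lie in $H$. Since $q\cap\kappa\in H$, an induction on $\eta\leq\bar\theta$ now shows that
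\[
L_\eta[q\cap\kappa,\bar F]=L_\eta[q\cap\kappa,D]\in H.
\]
The collapse does not move $a$, and so $a\in H$.
\end{proof}

It remains to show that $\lambda$ is $\omega$-fold Vop\v{e}nka in $W'$. In $W'$, let $A\subseteq H$ and let $C$ be a closed unbounded subset of $\lambda$, which we may assume to be adequate for $A$ in the sense of $W'$. Take a shift $k$ that fixes $A$ and $C$ and has critical point above $\delta$. Pick $\alpha_0\in C$ above $\crit(k)$ and set $\alpha_n=k^n(\alpha_0)$.

By the Claim and $(\dagger)$, the maps $k\res(H\cap V_{\alpha_n})$ belong to $W'$, and they give a branch in $V$ through the tree $T(A,C)^{W'}$. By absoluteness, this tree has a branch in $W'$. The supremum of the ordinals of that branch is less than $\lambda$, because $\lambda$ is regular in $W'$, and so it lies in $C$. An application of Lemma \ref{lem:tree}(1) in $W'$ completes the proof.
\end{proof}

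\section{Finite sequences}\label{sec:finite}

We end with the results on finite sequences. The point is that the definition of the class should be evaluated in an initial segment of the target model of the embedding, rather than in $V$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Since $M$ is closed under sequences of length $\kappa_m$, the cardinals $\kappa_0,\ldots,\kappa_m$ are inaccessible and $V_{\kappa_m+1}\subseteq M$. In particular, $N$ is a model of $\ZFC$, and $j(V_{\kappa_i})=V_{\kappa_{i+1}}$ for $i<m$. We have $V_{\kappa_0}\prec V_{\kappa_1}$. Applying $j$ to this statement $m$ times, we get
\[
V_{\kappa_m}\prec N.
\]

Let $\Ce$ be a class of structures that is defined in $N$ by a formula $\varphi(v,z)$ with $z\in V_\kappa$, and let $S\in\Ce$ have type $\langle\kappa_1,\ldots,\kappa_m\rangle$. The domain of $S$ has cardinality at most $\kappa_m$. So the elementary embedding of $S$ into $j(S)$ induced by $j$ is an element of $M$.

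Thus $S$ witnesses, in $M$, that there is a structure of type $j(\langle\kappa_0,\ldots,\kappa_{m-1}\rangle)$ that satisfies $\varphi(v,j(z))$ in $j(V_{\kappa_m})$ and embeds elementarily into $j(S)$. By elementarity of $j$, there are a structure $\bar S$ of type $\langle\kappa_0,\ldots,\kappa_{m-1}\rangle$ with $V_{\kappa_m}\models\varphi(\bar S,z)$ and an elementary embedding $e:\bar S\to S$.

Since $V_{\kappa_m}\prec N$, we have $\bar S\in\Ce$. Since $\kappa_m$ is inaccessible, we have $e\in V_{\kappa_m}\subseteq N$. Therefore $\ESR_\Ce(\kappa_0,\ldots,\kappa_m)$ holds in $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Apply Theorem \ref{thm:finite} with $m=1$, and fix $n$ and $\alpha<\lambda$. In $N$, the cardinal $\lambda$ witnesses that $\Sigma_n(V_\kappa)$-$\ESR(\kappa,\mu)$ holds for some $\mu>\alpha$. As $V_\lambda\prec N$, this statement also holds in $V_\lambda$.
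\end{proof}

\end{document}
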